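\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\lev}{\mathbf{lev}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}

\begin{document}

\title[The continuity of $2$-rationality]
{A short proof of the continuity of $2$-rationality of odd-degree characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a Sylow $2$-subgroup of a finite group $G$. N.\,N. Hung proved
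that the $2$-rationality levels of the odd-degree irreducible characters of
$G$ leave no gap between $2$ and the largest one, and deduced that there are
at least $\exp(P/P')$ such characters. We give a short proof. Transfer and
induction turn a linear character of $P$ of order $2^\beta\geq 4$ into a
virtual character of odd degree, and a parity argument selects a constituent
of level $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{conductor} $c(\chi)$ of a character $\chi$ of a finite group $G$ is
the least positive integer $f$ such that $\chi$ takes its values in
$\QQ(e^{2\pi i/f})$. For a prime $p$, the exponent of $p$ in $c(\chi)$ is the
\emph{$p$-rationality level} of $\chi$. The McKay--Navarro conjecture
\cite{Nav04} predicts that the same levels occur among the $p'$-degree
irreducible characters of $G$ and of a Sylow $p$-normalizer. This led Hung
\cite{Hun24} to conjecture that these levels have no gaps from $2$ upwards, a
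property he called \emph{continuity}, and to prove it for $p=2$. From now on
$p=2$. We write $\lev(\chi)$ for the level of $\chi$, and $\Irr_{2'}(G)$ for
the set of irreducible characters of $G$ of odd degree.

\begin{theorem}[{\cite[Theorems 1.2 and 1.3]{Hun24}}]\label{thm:continuity}
Let $G$ be a finite group, $P\in\Syl_2(G)$ and $\alpha\geq2$.
\begin{enumerate}[\rm(i)]
\item If $\Irr_{2'}(G)$ contains a character of level $\alpha$, then it
contains one of level $\beta$ for each $2\leq\beta\leq\alpha$.
\item If $\exp(P/P')=2^\alpha$, then the levels greater than $1$ that occur
in $\Irr_{2'}(G)$ are exactly $2,\dots,\alpha$.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{Hun24}}]\label{thm:bound}
Let $G$ be a finite group and $P\in\Syl_2(G)$. Then
$|\Irr_{2'}(G)|\geq\exp(P/P')$, with equality exactly when $P$ is cyclic and
$\bN_G(P)=P$.
\end{theorem}

We derive both results from one existence theorem. Let
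$\Gamma\cong\ZZ_2^\times$ be the group of automorphisms of $\QQ^{ab}$ that fix
all roots of unity of odd order. For $\beta\geq1$, let
$\Gamma_\beta\cong1+2^\beta\ZZ_2$ be the subgroup that also fixes the
$2^\beta$-th roots of unity; its index is $2^{\beta-1}$. Write $\Gamma_\chi$
for the stabilizer in $\Gamma$ of a character $\chi$. Then
$\lev(\chi)\leq\beta$ if and only if $\Gamma_\beta\leq\Gamma_\chi$. In
particular, $\Gamma_\chi=\Gamma_\beta$ with $\beta\geq 2$ implies
$\lev(\chi)=\beta$.

\begin{theorem}\label{thm:main}
Let $G$ be a finite group and $P\in\Syl_2(G)$. If $P$ has a linear character
of order $2^\beta\geq4$, then there is $\chi\in\Irr_{2'}(G)$ with
$\Gamma_\chi=\Gamma_\beta$.
\end{theorem}

To pass to Theorem \ref{thm:continuity} we quote, as Hung does, the following
upper bound. It was proved by Malle \cite[Theorem 1]{Mal19}, after a
reduction by Navarro and Tiep \cite{NT19}. It is stated there for the
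automorphism $1+2^e$, which topologically generates $\Gamma_e$ when $e\geq2$.

\begin{theorem}[Malle--Navarro--Tiep]\label{thm:upper}
Let $P\in\Syl_2(G)$ and $e\geq2$. If $\exp(P/P')\leq2^e$, then
$\lev(\chi)\leq e$ for all $\chi\in\Irr_{2'}(G)$.
\end{theorem}

\begin{remark}
Hung's proof starts from Theorem \ref{thm:upper} and also from the existence
of a character of the highest level \cite[Theorem B]{NT19}. It reduces to
almost simple groups by studying the level of a product of characters. It
then computes the levels of the odd-degree characters in the relevant Lusztig
series, using the rationality of unipotent characters and a parametrization
of the odd-degree characters of linear and unitary groups. The shortest
earlier proof we know is that of Malle, Mart\'inez and Vallejo \cite{MMV},
which also covers the principal block. It keeps these ingredients, except
that the parametrization is replaced by semisimple characters and the
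determination of the centralizers of $2$-central elements of the dual group.
Theorem \ref{thm:continuity} also follows from the much deeper work of
Ruhstorfer and Schaeffer Fry \cite{RSF25,RSF}, which settles Hung's
continuity conjecture for every prime.

Our proof of Theorem \ref{thm:main} needs none of the ingredients just
listed, and it reproves the existence of the highest level. Two changes make
this possible. First, we follow a linear character of $P$ through the
induction, and transfer takes the place of the analysis of products. Second,
for groups of Lie type we do not identify any irreducible character. One
virtual character of odd degree suffices, and parity supplies the invariance
under automorphisms.
\end{remark}

\begin{remark}
The proof still depends on the classification of finite simple groups. Apart
from Theorem \ref{thm:upper}, which only excludes levels, it enters through
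the list of simple groups whose Sylow $2$-subgroups have abelianization of
exponent greater than $2$ (Theorem \ref{thm:list}). The proofs in
\cite{Hun24,MMV} use this list too. The equality case of Theorem
\ref{thm:bound} uses \cite{HMM}, as in \cite{Hun24}.

Several of our tools are borrowed. The parity arguments of Lemma
\ref{lem:parity} appear in \cite{IN02,HMM,Hun24}, and Lemma
\ref{lem:transfer} is classical transfer theory. Induction over a minimal
normal subgroup by means of canonical extensions follows
\cite{NT19,Hun24,MMV}. The Levi subgroups we use are dual to centralizers
occurring in \cite{Mal19,Hun24,MMV}. Lemma \ref{lem:induction} is a relative
of \cite[Proposition 5.5]{Hun24} and of Hung's recent results on the level of
Deligne--Lusztig characters \cite{Hun26}.
\end{remark}

Section \ref{sec:lemmas} contains two elementary lemmas. In Section
\ref{sec:reduction} we prove Theorems \ref{thm:main} and
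\ref{thm:continuity}, granting a statement on simple groups that is
established in Section \ref{sec:simple}. Section \ref{sec:bound} treats
Theorem \ref{thm:bound} and the principal block.

\section{Parity and transfer}\label{sec:lemmas}

Our notation for characters is that of \cite{Isa76}. The group $\Gamma$ acts
on the characters of any finite group through a finite $2$-group. A linear
character of order $2^\beta\geq 2$ has stabilizer $\Gamma_\beta$.

\begin{lemma}\label{lem:parity}
\begin{enumerate}[\rm(i)]
\item Let a finite $2$-group $X$ permute $\Irr(G)$, preserving degrees. If
$X$ fixes a virtual character $\Theta$ of odd degree, then $X$ fixes an
irreducible constituent of $\Theta$ of odd degree.
\item Let a group $A$ act on a set, and let $\gamma$ be a permutation of that
set, of $2$-power order, commuting with $A$. If the $A$-orbit of a point $x$
has odd length and contains $x^\gamma$, then $x^\gamma=x$.
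\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each nontrivial $X$-orbit contributes an even number to
$\Theta(1)=\sum_\chi[\Theta,\chi]\chi(1)$. In (ii), $\gamma$ stabilizes the
orbit, so it fixes one of its points. As it commutes with $A$, it fixes all
of them.
\end{proof}

Let $H$ be a finite group, $P\in\Syl_2(H)$, and $V:H\to P/P'$ the transfer.
For a linear character $\lambda$ of $P$, put $\lambda^*:=\lambda\circ V$.
This is a linear character of $H$, and its order divides that of $\lambda$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[\rm(i)]
\item If $\lambda$ has order $2^\beta\geq 2$ and $\lambda^{2^{\beta-1}}$
extends to $H$, then $\lambda^*$ has order $2^\beta$.
\item $\lambda^*(z)=\lambda(z)^{|H:P|}$ for all $z\in P\cap\bZ(H)$.
\item An automorphism of $H$ that stabilizes $P$ and $\lambda$ fixes
$\lambda^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t$ run over a right transversal of $P$ in $H$, and let $t\cdot h$ be the
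representative of $Pth$. Then $V(h)=\prod_t th(t\cdot h)^{-1}P'$,
independently of the transversal. This gives (ii) and (iii). If $\xi$ extends
$\lambda^{2^{\beta-1}}$ to $H$, the same formula gives
$(\lambda^*)^{2^{\beta-1}}=\xi^{|H:P|}$. This character is nontrivial on $P$
because $|H:P|$ is odd, and (i) follows.
\end{proof}

\section{$2$-Rationality of odd-degree characters}\label{sec:reduction}

Here we deduce the main results from the following statement, which is proved
in Section \ref{sec:simple}.

\begin{theorem}\label{thm:simple}
Let $S$ be a nonabelian simple group, $Q\in\Syl_2(S)$, and $\nu$ a linear
character of $Q$ of order $2^\beta\geq4$. Let $B\leq\Aut(S)$ be a $2$-group
that contains $Q$ and fixes $\nu$. Then there is a $B$-invariant
$\theta\in\Irr_{2'}(S)$ with $\Gamma_\theta=\Gamma_\beta$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use induction on $|G|$. Let $\lambda$ be a linear character of $P$ of
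order $2^\beta$, let $N$ be a minimal normal subgroup of $G$, and put
$Q:=P\cap N$. If $P/Q\cong PN/N$ has a linear character of order $2^\beta$,
we apply induction to $G/N$. So we may assume that
\begin{equation}\label{eq:small}
\text{every linear character of $P/Q$ has order less than $2^\beta$.}
\end{equation}
In particular $Q\neq1$, so $|N|$ is even.

\medskip
(a) Suppose that $N$ is an elementary abelian $2$-group. Then
$\theta:=\lambda_N$ is $P$-invariant and rational. The character $\lambda^G$
has odd degree and is fixed by $\Gamma_\beta$. By Lemma \ref{lem:parity}(i),
it has a constituent $\chi\in\Irr_{2'}(G)$ with
$\Gamma_\beta\leq\Gamma_\chi$.

Let $\psi$ be the part of $\chi_P$ that lies over $\theta$. Then $\psi$ is
fixed by $\Gamma_\chi$, and $\psi(1)=[\chi_N,\theta]$ is odd, since it
divides $\chi(1)$ by Clifford's theorem. By Lemma \ref{lem:parity}(i) again,
$\Gamma_\chi$ fixes a linear character $\mu$ of $P$ with $\mu_N=\theta$. Now
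$\mu\lambda^{-1}$ is trivial on $N$, so it has order less than $2^\beta$ by
\eqref{eq:small}. Hence $\mu$ has order $2^\beta$, and
$\Gamma_\chi\leq\Gamma_\mu=\Gamma_\beta$.

\medskip
(b) Suppose that $N$ is a direct product of nonabelian simple groups, and put
$H:=NP$, so that $H/N\cong P/Q$. If $\lambda^{2^{\beta-1}}$ were trivial on
$Q$, it would extend to $H$. By Lemma \ref{lem:transfer}(i), $H$ would have a
linear character of order $2^\beta$. That character is trivial on the perfect
group $N$, contradicting \eqref{eq:small}. So $\lambda_Q$ has order
$2^\beta$. Hence $\nu:=\lambda_{Q\cap S}$ has order $2^\beta$ for some simple
factor $S$ of $N$.

The group $\bN_P(S)$ fixes $\nu$, so Theorem \ref{thm:simple} gives an
$\bN_P(S)$-invariant $\theta_1\in\Irr_{2'}(S)$ with stabilizer
$\Gamma_\beta$. Let $\theta\in\Irr_{2'}(N)$ have component $\theta_1^x$ on
$S^x$ for each $x\in P$, and trivial components on the remaining factors.
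Then $\theta$ is well defined and $P$-invariant, and
$\Gamma_\theta=\Gamma_\beta$.

As $N$ is perfect and $\theta(1)$ is odd, $\theta$ has a unique extension
$\widehat\theta$ to $H$ with trivial determinant \cite[Corollary
6.28]{Isa76}. By uniqueness, $\Gamma_\beta$ fixes $\widehat\theta$. Lemma
\ref{lem:parity}(i), applied to $\widehat\theta^{\,G}$, yields
$\chi\in\Irr_{2'}(G)$ over $\theta$ with $\Gamma_\beta\leq\Gamma_\chi$. The
constituents of $\chi_N$ form a $G$-orbit of odd length, which $\Gamma_\chi$
preserves. So $\Gamma_\chi\leq\Gamma_\theta=\Gamma_\beta$ by Lemma
\ref{lem:parity}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
If $\exp(P/P')\geq2^\alpha$, then $P$ has linear characters of order
$2^\beta$ for all $\beta\leq\alpha$. So the levels $2,\dots,\alpha$ all
occur, by Theorem \ref{thm:main}. Together with Theorem \ref{thm:upper}, this
proves (ii). In (i) we may assume $\alpha\geq3$, and then Theorem
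\ref{thm:upper} with $e=\alpha-1$ shows that $\exp(P/P')\geq2^\alpha$.
\end{proof}

\section{Simple groups}\label{sec:simple}

This section proves Theorem \ref{thm:simple}. As usual, $\epsilon=\pm1$, and
$\epsilon=-1$ indicates the unitary group or the twisted group ${}^2E_6$. We
quote the following fact about Sylow subgroups from \cite[\S\S3--4]{NT16};
see also \cite{Mal19}.

\begin{theorem}[Navarro--Tiep]\label{thm:list}
Let $S$ be a nonabelian simple group and $Q\in\Syl_2(S)$. If
$\exp(Q/Q')>2$, then one of the following holds.
\begin{enumerate}[\rm(i)]
\item $S={}^2F_4(2)'$ and $\exp(Q/Q')=4$.
\item $S$ is $PSL_n^\epsilon(q)$ with $n$ not a power of $2$, or
$E_6^\epsilon(q)$, and in both cases $q\equiv\epsilon\pmod4$.
\end{enumerate}
\end{theorem}

\subsection{A Levi subgroup of odd index}
Let $S$ be as in Theorem \ref{thm:list}(ii). Write $S=G/\bZ(G)$ with
$G=\bG^F$, where $\bG$ is simple and simply connected in odd characteristic
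$r$, with Weyl group $W$, and $F$ is a Frobenius endomorphism. We identify
$\Aut(S)$ with $\Aut(G)$. Each element of this group is induced by a
bijective endomorphism of $\bG$ commuting with $F$, which is unique up to a
power of $F$ \cite[\S2.5]{GLS}. Thus $\Aut(G)$ permutes the $F$-stable Levi
subgroups of $\bG$. For such a subgroup $\bL$, with Weyl group $W_\bL$, we
write
\[L:=\bL^F\qquad\text{and}\qquad K:=[\bL,\bL]^F.\]
Then $L/K$ is abelian. By Lang's theorem, $L=K\bT^F$ for every $F$-stable
maximal torus $\bT$ of $\bL$.

\begin{lemma}\label{lem:levi}
Let $Q\in\Syl_2(G)$, and let $B\leq\Aut(G)$ be a $2$-group containing the
inner automorphisms induced by $Q$. Then $B$ stabilizes an $F$-stable Levi
subgroup $\bL$ of $\bG$ such that
\begin{enumerate}[\rm(i)]
\item $Q\leq L$ and $|W:W_\bL|$ is odd;
\item $K$ has no nontrivial $2$-group as a quotient, and every linear
character of $Q\cap K$ has order at most $2$.
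\end{enumerate}
\end{lemma}

\begin{proof}
There are maximal tori of $\bG$ on which $F$ acts as
$t\mapsto t^{\epsilon q}$. They are the Sylow $\Phi_1$-tori if $\epsilon=1$
and the Sylow $\Phi_2$-tori if $\epsilon=-1$, and they form one $G$-class
\cite[Theorem 25.11]{MT}. If $\bT_0$ is one of them, then every Levi subgroup
containing $\bT_0$ is $F$-stable, and $\bN_G(\bT_0)$ induces all of $W$.

Let $\mathcal L$ be the set of Levi subgroups that contain such a torus and
have the following type. For $E_6^\epsilon(q)$ the type is $D_5$. For
$SL_n^\epsilon(q)$ it is $A_{n_1-1}\times\dots\times A_{n_k-1}$, where
$n=n_1+\dots+n_k$ is the expression of $n$ as a sum of distinct powers of
$2$. The set $\mathcal L$ is $\Aut(G)$-stable. It is a single $G$-class,
because the parabolic subsystems of the given type are $W$-conjugate.

For $\bL\in\mathcal L$, the index $|W:W_\bL|$ is $27$ or
$n!/(n_1!\cdots n_k!)$, and so it is odd. Since $\epsilon q\equiv1\pmod4$, we
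have $((\epsilon q)^d-1)_2=(\epsilon q-1)_2\,d_2$ for all $d\geq 1$. The
order formula therefore gives $|G:L|_2=|W:W_\bL|_2=1$. Hence
$|\mathcal L|=|G:\bN_G(\bL)|$ is odd, and $B$ fixes some
$\bL\in\mathcal L$. Then $Q\leq\bN_G(\bL)$. As $\bN_G(\bL)/L$ has odd order,
$Q\leq L$. This proves (i).

The group $[\bL,\bL]$ is simply connected, so $K$ is
$\mathrm{Spin}_{10}^\epsilon(q)$ or $\prod_iSL_{n_i}^\epsilon(q)$. It
suffices to check (ii) for each nontrivial factor. The group $SL_2(q)$ has no
nontrivial $2$-quotient, and its Sylow $2$-subgroups are generalized
quaternion. Any other factor $K_i$ is quasisimple, and $K_i/\bZ(K_i)$ is not
listed in Theorem \ref{thm:list}. A linear character $\mu$ of $Q\cap K_i$ has
$\mu^*=1$, as $K_i$ is perfect. So $\mu$ is trivial on $Q\cap\bZ(K_i)$ by
Lemma \ref{lem:transfer}(ii), and $\mu^2=1$ by Theorem \ref{thm:list}.
\end{proof}

\subsection{Lusztig induction of a linear character}
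Let $\bL$ be as in Lemma \ref{lem:levi}, and let $\delta$ be a linear
character of $L$ of order $2^\beta\geq 2$. Then $\delta$ is trivial on $K$
and on unipotent elements. Lusztig induction gives a virtual character
$\Theta:=R_\bL^\bG(\delta)$ of $G$ with
\begin{equation}\label{eq:theta}
\Theta=\frac1{|L|}\sum_{\bT}|\bT^F|\,R_\bT^\bG(\delta_{\bT^F})
\qquad\text{and}\qquad\Theta(1)=\pm|G:L|_{r'},
\end{equation}
where $\bT$ runs over the $F$-stable maximal tori of $\bL$; see \cite[11.5,
12.6, 12.13 and 12.17]{DM}.

\begin{lemma}\label{lem:induction}
\begin{enumerate}[\rm(i)]
\item $\Theta$ has odd degree. It is fixed by $\Gamma_\beta$ and by every
automorphism of $G$ that stabilizes $\bL$ and $\delta$. If $\delta$ is
trivial on $\bZ(G)$, then $\Theta$ is a virtual character of $S$.
\item Every irreducible constituent $\chi$ of $\Theta$ has
$\Gamma_\chi\leq\Gamma_\beta$.
\end{enumerate}
\end{lemma}

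\begin{proof}
Deligne--Lusztig induction $R_\bT^\bG$ commutes with bijective endomorphisms
of $\bG$ that commute with $F$ \cite[13.22]{DM}. By the character formula
\cite[Theorem 4.2]{DL}, it also commutes with $\Gamma$, and
$R_\bT^\bG(\tau)(zg)=\tau(z)R_\bT^\bG(\tau)(g)$ for $\tau\in\Irr(\bT^F)$ and
$z\in\bZ(G)$. So (i) follows from \eqref{eq:theta}.

For (ii), choose $\bT$ in \eqref{eq:theta} such that $\chi$ occurs in
$R_\bT^\bG(\tau)$, where $\tau:=\delta_{\bT^F}$. Let $\gamma\in\Gamma_\chi$.
Then $\chi$ also occurs in $R_\bT^\bG(\tau^\gamma)$. By the disjointness
theorem, $(\bT,\tau)$ and $(\bT,\tau^\gamma)$ are geometrically conjugate
\cite[5.4, 5.5 and 6.3]{DL}. This means the following. View $\tau$ and
$\tau^\gamma$ as characters of the cocharacter lattice $Y(\bT)$, through the
norm surjection $Y(\bT)\to\bT^F$. Then they are conjugate under
$W=\bN_\bG(\bT)/\bT$.

The norm maps each coroot of $\bL$ into $K$, so $\tau$ is trivial on these
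coroots. Hence $\tau$ is fixed by the corresponding reflections, and so by
$W_\bL$. The $W$-orbit of $\tau$ therefore has odd length, and Lemma
\ref{lem:parity}(ii) gives $\tau^\gamma=\tau$. Since $L=K\bT^F$, we conclude
that $\gamma\in\Gamma_\delta=\Gamma_\beta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:simple}}
If $S={}^2F_4(2)'$, then $\beta=2$. The two irreducible characters of degree
$27$ are $\Aut(S)$-invariant and have field of values $\QQ(i)$ \cite{Atlas},
so either will do.

Otherwise $S=G/\bZ(G)$ is as in Theorem \ref{thm:list}(ii). Replace $Q$ by
the Sylow $2$-subgroup of $G$ above it, and $\nu$ by its inflation. Both are
$B$-stable, and $\nu$ is trivial on $Q\cap\bZ(G)$. Take $\bL$ from Lemma
\ref{lem:levi}. As $\beta\geq2$, the character $\nu^{2^{\beta-1}}$ is trivial
on $Q\cap K$. As $L/K$ is abelian, it extends to $L$.

By Lemma \ref{lem:transfer}, $\delta:=\nu^*$ is a $B$-invariant linear
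character of $L$ of order $2^\beta$ that is trivial on $\bZ(G)$. By Lemma
\ref{lem:induction}(i), $R_\bL^\bG(\delta)$ is a virtual character of $S$ of
odd degree fixed by $B\times\Gamma_\beta$. Lemma \ref{lem:parity}(i) provides
a constituent $\theta\in\Irr_{2'}(S)$ fixed by $B\times\Gamma_\beta$, and
$\Gamma_\theta=\Gamma_\beta$ by Lemma \ref{lem:induction}(ii). \qed

\section{The $2$-local lower bound for $|\Irr_{2'}(G)|$}\label{sec:bound}

We return to an arbitrary finite group $G$. Theorem \ref{thm:main} gives the
length of a Galois orbit at each level. So the theorem of Navarro and Tiep on
fields of values \cite{NT21}, which is used in \cite{Hun24} at this point, is
not needed.

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The statement is clear if $|G|$ is odd, so let $\exp(P/P')=2^\alpha\geq2$.
Since $\sum_\chi\chi(1)^2=|G|$ is even, so is $|\Irr_{2'}(G)|$. Hence
$\Gamma$ fixes an even number of odd-degree irreducible characters. One of
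them is $1_G$, so there are at least two. For each $2\leq\beta\leq\alpha$,
Theorem \ref{thm:main} provides a $\Gamma$-orbit of length $2^{\beta-1}$ in
$\Irr_{2'}(G)$. Therefore
\[|\Irr_{2'}(G)|\geq2+\sum_{\beta=2}^\alpha2^{\beta-1}=2^\alpha.\]

If equality holds, then $\Irr_{2'}(G)$ has exactly two characters of level at
most $1$. For a group of even order, this happens only when $P$ is cyclic and
self-normalizing \cite[Theorem 1.3]{HMM}. Conversely, if $P$ is cyclic and
self-normalizing, then $G$ has a normal $2$-complement $M$ with
$\bC_M(P)=1$. By the Glauberman correspondence, $1_M$ is the only
$P$-invariant irreducible character of $M$. So
$\Irr_{2'}(G)=\Irr(G/M)$ has $|P|$ elements.
\end{proof}

We close by noting that the character in Theorem \ref{thm:main} can be taken
in the principal $2$-block, which recovers \cite[Theorem A]{MMV}. For a
virtual character $\Theta$, let $h(\Theta)\in\ZZ$ be the sum of its values on
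the elements of odd order. An irreducible character $\chi$ has $h(\chi)$ odd
exactly when it has odd degree and lies in the principal block \cite[Chapter
3]{Nav98}. Lemma \ref{lem:parity}(i) holds with $h$ in place of the degree,
with the same proof, when $X$ acts through group and Galois automorphisms.

Now $h(\lambda)=1$, $h(\widehat\theta)=h(\theta)$, and $h$ is multiplicative
on direct products. Induction from a subgroup $H$ multiplies $h$ by $|G:H|$.
Likewise $h(R_\bL^\bG(\delta))=|G:L|\,h(1_L)$, by \cite[12.6]{DM} and
adjunction. So $h$ is odd on $\lambda^G$, on $R_\bL^\bG(\delta)$ and, once
$h(\theta_1)$ is odd, on $\widehat\theta^{\,G}$. It remains to select the
constituents of these three characters using $h$, and to observe that the
characters of degree $27$ of ${}^2F_4(2)'$ lie in the principal block.

\end{document}
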